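\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bz}{\mathbf z}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\mh}{\mathfrak h}
\newcommand{\dx}{\,\mathrm d}

\begin{document}
\title{Stable processes with Fleming--Viot reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ isotropic $\alpha$-stable particles in an open set, $0<\alpha<2$. A particle that leaves the set is returned to the position of another one. We prove that these reflections never accumulate in a bounded $C^1$ set, nor in a bounded Lipschitz set when $N$ exceeds an explicit threshold. The system is then an exponentially ergodic Hunt process. In contrast, for every $\alpha\in(0,2)$, $N\ge3$ and $d\ge3$, we construct a bounded Lipschitz domain in $\R^d$ in which the reflections accumulate in finite time, almost surely and from every initial configuration. We also give a non-Lipschitz example in the plane.
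\end{abstract}

\maketitle

\section{Introduction}

Throughout, $0<\alpha<2$, and $Y$ denotes the isotropic stable process in $\R^d$ with characteristic exponent $|\xi|^\alpha$ and L\'evy measure $\nu(\mathrm dz)=c_{d,\alpha}|z|^{-d-\alpha}\dx z$. Its exit time from an open set $D$ is $\tau_D$. Bogdan and Kunze \cite{BK1,BK2} return $Y$ to a bounded Lipschitz set after each exit, by means of a Markov kernel. They obtain a Hunt process with infinite lifetime and a unique stationary distribution. They assume that the kernel charges a fixed compact set uniformly, and this is what keeps the reflections from accumulating.

We study the best known return kernel without this property, which comes from \cite{BHIM,BHM}. Let $N\ge2$ particles move in $D$ as independent copies of $Y$. A particle that leaves $D$ \emph{dies}, and is reborn at once at the position of a \emph{parent}, chosen uniformly among the other $N-1$ particles. The resulting process $X=(X^1,\dots,X^N)$ on $D^N$ is the \emph{Fleming--Viot system}. It is defined up to its \emph{lifetime} $\zeta$, the limit of the successive reflection times. The system is a standard tool for approximating $Y$ conditioned to survive, and $\zeta=\infty$ is the standing assumption of that theory \cite{Vil}. Our positive result uses the following condition.

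\begin{hyp}\label{hyp}
There are $\beta\in(0,\alpha)$, $c>0$, a bounded open set $\cC$ and a nonempty open cone $\cC_0$ with vertex $0$ such that:
\begin{enumerate}[\upshape (i)]
\item $\E^z\tau_{\cC}\ge c|z|^\beta$ for $z\in\cC_0$ with $|z|<c$;
\item for each $z\in D$ there is an orthogonal matrix $O$ with $z+O\cC\subset D$.
\end{enumerate}
\end{hyp}

\begin{thm}\label{t.pos}
If Hypothesis~\ref{hyp} holds and $N>\alpha/(\alpha-\beta)$, then $\zeta=\infty$ almost surely, for every initial configuration.
\end{thm}

Under a uniform interior ball condition we may take $\beta=\alpha/2$, by the formula for the mean exit time of a ball \cite{Get}. Under a uniform interior cone condition with a circular cone $\Lambda$ we may take the exponent $\beta(\Lambda)$ of Ba\~nuelos and Bogdan \cite{BB}, which is always smaller than $\alpha$.

\begin{cor}\label{c.pos}
Let $D$ be a bounded Lipschitz set with interior cone $\Lambda$. Suppose that $\partial D$ is $C^1$, or that $N>\alpha/(\alpha-\beta(\Lambda))$. Then $\zeta=\infty$ and $X$ is a Hunt process on $D^N$. It converges exponentially fast in total variation to a unique stationary distribution, uniformly in the initial configuration.
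\end{cor}

Our main result shows that the restriction on $N$ cannot be removed.

\begin{thm}\label{t.neg}
Let $0<\alpha<2$, $N\ge3$ and $d\ge2$. There are a bounded connected open set $D\subset\R^d$ and constants $c,C>0$ such that
\[
\Pb^{\bz}(\zeta>t)\le Ce^{-ct},\qquad t>0,\quad \bz\in D^N.
\]
If $d\ge3$, then $D$ can be chosen Lipschitz.
\end{thm}

\begin{cor}\label{c.neg}
For $0<\alpha<2$ and $d\ge2$, there is a bounded open set in $\R^d$ in which $\zeta<\infty$ almost surely for every $N\ge3$ and every initial configuration.
\end{cor}

Kwa\'snicki \cite[Corollary 1.4]{Kwa} proved that $\zeta=\infty$ for two particles in any bounded open set. Hence three is the exact threshold in Theorem~\ref{t.neg}. By Corollary~\ref{c.pos}, the domain in that theorem cannot be $C^1$, and the set in Corollary~\ref{c.neg} cannot be Lipschitz.

\subsection*{Comparison with Brownian particles}
For Brownian motion, $\zeta=\infty$ was claimed for all domains in \cite{BHM}, but the proof contained an error. It was later proved under an interior ball condition by L\"obus \cite{Lob}, for small Lipschitz constants by Bieniek, Burdzy and Finch \cite{BBF}, and for Lipschitz domains with integrable Martin kernel by Grigorescu and Kang \cite{GK}. Bieniek, Burdzy and Pal \cite{BBP} obtained finite lifetimes for diffusions with a strong drift.

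Recently, Lin and Lu \cite{LL1} answered the general Brownian question in the negative. For each $N\ge3$ they found a bounded connected open subset of $\R^3$ in which the system explodes. This is the closest earlier result. Homogenization also appears in their work, and circulation of ancestral lines, the phenomenon behind our Section~\ref{s.ratchet}, is the subject of their paper \cite{LL2}. We use none of their results.

\subsection*{Challenges}
Jumps seem to work against Theorem~\ref{t.neg}. A stable particle can jump to the interior from anywhere, and Martin kernels in Lipschitz sets are always integrable (see \cite{BKK}). The theorem thus shows that the criterion of \cite{GK} has no stable analogue. Moreover, for $\alpha\le1$ the process has no mean, and long jumps swamp any small velocity that the resampling may produce. Finally, the system cannot be confined to a channel by walls, since it jumps over them.

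\subsection*{Our approach}
For Theorem~\ref{t.pos} we follow an idea of \cite{BBF}: the times at which a particle may die lie in a thin random set, and $N$ independent such sets do not meet. For Theorem~\ref{t.neg} we first kill the particles at a weak periodic rate and replace long jumps by their conditional means. An explicit fourth-order expansion then gives a velocity proportional to $(N-2)/(N-1)^3$. In a wide strip most very long jumps are lethal, and this velocity becomes a true law of large numbers. We replace the killing rate by small holes, as in \cite{RT,CM}. A nested family of such strips then carries the particles to the boundary.

The paper is arranged as follows. Section~\ref{s.pos} contains the positive results, and Section~\ref{s.est} some general estimates. The velocity is computed in Section~\ref{s.ratchet} and transferred to a perforated strip in Section~\ref{s.strip}. The domain is built in Section~\ref{s.neg}.

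\begin{rem}
We do not decide whether a finite lifetime is possible for open subsets of the line, for planar Lipschitz sets or for convex sets. We do not claim that the threshold in Theorem~\ref{t.pos} is optimal.
\end{rem}

\section{Infinite lifetime}\label{s.pos}

We realize $X$ by letting particle $i$ follow the increments of $Y^i$, where $Y^1,\dots,Y^N$ are independent copies of $Y$, and by choosing the parents independently. Since $\tau_D$ has no atoms, two particles never die together. A \emph{life} is the path of a particle between two consecutive deaths, or up to its first death. Tracing a particle back through its parents gives its \emph{line of descent}.

We also use the auxiliary \emph{system in $(D,V)$}, where $V\ge0$ is bounded. In it, a particle at $z$ additionally dies at rate $V(z)$. There are finitely many such deaths in bounded time intervals, so Theorem~\ref{t.pos} extends to this system. The letters $c,C$ denote positive constants that may change.

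\begin{lem}\label{l.copy}
Let particle $1$ start at $z$. Suppose that a single particle started at $z$ stays alive in $B(z,r)$ during $[0,t]$ with probability at least $1-1/(2N)$. Suppose that each other particle dies by time $t$ with probability at least $c$. Then, with probability at least $\frac12(c/N)^{N-1}$, all particles at time $t$ descend from particle $1$ and lie in $B(z,r)$.
\end{lem}

\begin{proof}
Condition on the first lives of particles $2,\dots,N$ ending by time $t$, on their durations, and on each of these particles choosing parent $1$. Each of the $N$ resulting lines from $z$ is then a copy of the killed process. Apply the union bound.
\end{proof}

\begin{lem}\label{l.ball}
Let $D$ be bounded and let $B\subset D$ be a ball. There is $c>0$ such that, from every configuration, with probability at least $c$ either $\zeta\le2$ or all particles are in $B$ at some time before $2$.
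\end{lem}

\begin{proof}
Particle $1$ jumps to the middle half of $B$ at a rate bounded below. Every particle jumps out of $D$ at a rate bounded below. Use Lemma~\ref{l.copy}.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{t.pos}}]
Fix $0<t_1<t_2$. We show that $\Pb(t_1\le\zeta\le t_2)=0$.

Let $\eta>0$, and consider a reflection at which some survivor has distance at least $\eta$ from $D^c$. With conditional probability at least $1/(2N)$, the increments of the newborn particle keep it alive for a time $t(\eta)>0$. This can happen at most $N(1+t_2/t(\eta))$ times before $t_2$. So the number of such reflections before $t_2$ has finite mean. Consequently,
\begin{equation}\label{e.nosafe}
\parbox{0.85\textwidth}{almost surely, if $\zeta\le t_2$, then no particle stays alive in a compact subset of $D$ during a left neighbourhood of $\zeta$.}
\end{equation}

The set of pairs $(z,O)$ with $z+O\cC\subset D$ is closed, so there is a Borel choice $O(z)$, $z\in\overline D$. Let $\ve>0$ be small and $A=\{z\in\cC_0:\ve^{1/\alpha}<|z|<2\ve^{1/\alpha}\}$. For each $j$, start at an independent uniform time in $[0,t_1/2]$ and alternate two kinds of periods. A \emph{waiting period} ends at the first time $t$ at which the jump of $Y^j$ lies in $O(X^j_{t-})A$. A \emph{safe period} follows. It lasts as long as $Y^j_\cdot-Y^j_{t-}$ stays in $O(X^j_{t-})\cC$. For waiting periods after $\zeta$, use the identity matrix. During a safe period, particle $j$ stays in $D$.

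Let $O^j_t$ be the matrix in use at time $t$; it is predictable. By isotropy, the processes $\int(O^j_t)^{-1}\dx Y^j_t$ are independent copies of $Y$, and the $j$th of them determines the periods of particle $j$. So the $N$ sequences of periods are independent, and each consists of i.i.d.\ cycles.

The waiting times are exponential with mean $c\ve$. Since $\cC$ is bounded, $\E^z\tau_\cC\le C\E^z[\tau_\cC\wedge1]$. Hence the length $\ell$ of a cycle satisfies $\E[\ell\wedge1]\ge c\ve^{\beta/\alpha}$. By Wald's identity, the mean number of cycles begun within time $t_2+1$ is at most $C\ve^{-\beta/\alpha}$. Averaging over the starting time, we see that a given interval of length $\ve$ in $[t_1,t_2]$ meets a closed waiting period of particle $j$ with probability at most $C\ve^{1-\beta/\alpha}$.

By \eqref{e.nosafe}, if $\zeta\in[t_1,t_2]$, then $\zeta$ lies in a closed waiting period of every particle. Therefore
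\[
\Pb(t_1\le\zeta\le t_2)\le C\ve^{-1+N(1-\beta/\alpha)}\to0\qquad\text{as }\ve\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm Corollary~\ref{c.pos}}]
By \cite{BB}, there is a function $M$, positive and $\alpha$-harmonic in $\Lambda$, vanishing off $\Lambda$, and homogeneous of degree $\beta(\Lambda)<\alpha$. Moreover, $\E^z\tau_\Lambda^r<\infty$ for $r<\beta(\Lambda)/\alpha$. By the boundary Harnack principle \cite{BKK}, $M(z)$ is comparable to $\E^z\tau_{\Lambda\cap B(0,r_0)}$ for $|z|<r_0/2$. This gives Hypothesis~\ref{hyp} with $\beta=\beta(\Lambda)$.

If $\partial D$ is $C^1$, then $\Lambda$ may be any convex circular cone smaller than a half-space. The case $N=2$ is in \cite{Kwa}. For $N\ge3$ we need $\beta(\Lambda)<2\alpha/3$. Fix $\theta\in(\alpha/2,2\alpha/3)$. Started at $e_d$, the process enters $\{z_d>K\}$ before leaving $\{z_d>0\}$ with probability at least $cK^{-\alpha/2}$. This exceeds $2K^{-\theta}$ for some large $K$. So, if $\Lambda$ is close enough to the half-space, the process enters $Ke_d+\Lambda$ before leaving $\Lambda$ with probability at least $K^{-\theta}$. Since $\Lambda+\Lambda\subset\Lambda$, scaling and iteration give $\Pb^{e_d}(\tau_\Lambda>K^{n\alpha})\ge cK^{-n\theta}$. Thus $\beta(\Lambda)\le\theta$.

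The system is strong Markov by piecing out \cite{INW}. In a Lipschitz set, $Y_{\tau_D-}\in D$ almost surely \cite{Bog}. Hence $X$ is c\`adl\`ag in $D^N$ and jumps only when some $Y^i$ jumps, so it is quasi-left continuous. Lemma~\ref{l.ball} and the continuity and positivity of the Dirichlet heat kernel give Doeblin's condition at time $3$.
\end{proof}

\section{Displacement estimates}\label{s.est}

From now on, $N\ge3$, $d\ge2$, and we fix $p$ with $1<p<\min(2,1+\alpha)$. Let $Y^\circ$ be the part of $Y-Y_0$ made of the jumps of length at most $1$. Put $h(z)=\E^z[1-e^{-\tau_D}]$, and consider the condition
\begin{equation}\label{e.R}
\Pb^z(\tau_D>t)\le C_0\,t^{-1/2}h(z),\qquad 0<t\le1.
\end{equation}
If $D$ is a ball of radius $1$ or its exterior, then $\Pb^z(\tau_D>t)$ is comparable to $1\wedge\operatorname{dist}(z,D^c)^{\alpha/2}t^{-1/2}$ for $t\le1$, by \cite[Theorem 1.1]{CKS}. Hence \eqref{e.R} holds wherever $D$ has interior and exterior tangent balls of a fixed radius.

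\begin{lem}\label{l.osc}
Let \eqref{e.R} hold on a relatively closed set $B\subset D$. For each life of the system in $(D,V)$, take the oscillation of the small-jump part of its path, from its first visit to $B$ until its end or time $1$. The sum of these oscillations has mean at most $C(C_0,N,d,\alpha,\sup V)$.
\end{lem}

\begin{proof}
Up to $\tau_D$, the process $h(Y_t)+\int_0^t(1-h)(Y_u)\dx u$ is a martingale, and $h=0$ on $D^c$. Sum this over the lives, stop at time $1$ or at the $k$th reflection, and let $k\to\infty$. The sum of $h$ over the starting points of all lives begun before time $1$ then has mean at most $N(2+\sup V)$. Since $e^{-t}h(Y_t)$ is a supermartingale for the killed process, the sum of $h$ over the points of first visit to $B$ has mean at most $eN(2+\sup V)$.

It remains to show that $S=\sup_{t\le\tau_D\wedge1}|Y^\circ_t|$ satisfies $\E^zS\le Ch(z)$ for $z\in B$. For a stopping time $\sigma$, Dynkin's formula for a rescaled bump function and Doob's inequality give
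\[
\Pb\big(\sup\nolimits_{t\le\sigma}|Y^\circ_t|>r\big)\le C\min(r^{-\alpha},r^{-2})\,\E\sigma .
\]
For $r\le1$, take $\sigma=\tau_D\wedge r^\alpha$ and use \eqref{e.R}. This gives $\Pb^z(S>r)\le Ch(z)r^{-\alpha/2}$. For $r>1$, take $\sigma=\tau_D\wedge1$ to get the bound $Ch(z)r^{-2}$. Integrate over $r$.
\end{proof}

Let $\Delta_t$ be the largest distance from its starting point that a line of descent reaches by time $t$. Define $\Delta^\circ_t$ in the same way, counting only small jumps. Suppose that \eqref{e.R} holds on all of $D$. Then $\E\Delta^\circ_1\le C$ for every initial configuration. The functional $\Delta^\circ$ is subadditive and has jumps at most $1$, so the strong Markov property gives
\begin{equation}\label{e.exp}
\Pb(\Delta^\circ_1>r)\le Ce^{-cr}.
\end{equation}
Suppose also that $D$ lies between two parallel hyperplanes. Then jumps from $D$ to $D$ longer than $r\ge1$ have intensity at most $Cr^{-1-\alpha}$. If $J_T$ is the longest jump from $D$ to $D$ up to time $T\ge1$, it follows that
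\begin{equation}\label{e.mom}
\E\Delta_T^p\le C(T),\qquad \E J_T\le CT^{1/(1+\alpha)}.
\end{equation}

For a $1$-Lipschitz function $f$ put $f_*(\bz)=\max_if(z^i)$. A rebirth never increases $f_*$.

\begin{lem}\label{l.ballistic}
Let $\zeta=\infty$. Suppose that there are constants $G,T,C$ and a stopping time $\sigma\le T$ such that, for all $\bz$,
\[
\E^\bz\max\{f_*(X_\sigma)-f_*(\bz),-G\}\le-1,\qquad
\E^\bz\sup_{t\le\sigma}\big(f_*(X_t)-f_*(\bz)\big)^p\le C.
\]
Then there are $K,c>0$ such that, for all $\bz$, with probability at least $3/4$,
\begin{equation}\label{e.E}
f_*(X_t)\le f_*(\bz)+K-ct\qquad\text{for all }t\ge0.
\end{equation}
\end{lem}

\begin{proof}
Iterate $\sigma$. The truncated increments of $f_*$, centred by their conditional means, form a martingale $M_k$ with $L^p$-bounded increments. By the inequalities of Doob and von Bahr--Esseen \cite{vBE},
\begin{equation}\label{e.mart}
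\Pb(M_k>K+k/4\text{ for some }k)\le C\sum_{j\ge0}2^j(K+2^j)^{-p},
\end{equation}
which tends to $0$ as $K\to\infty$. The probability that, for some $k$, $f_*$ rises by more than $K+k/4$ within step $k+1$ is at most $C\sum_k(K+k)^{-p}$. Outside these two events, $f_*(X_t)\le f_*(\bz)+2K-k/2$ during step $k+1$, and this step ends by time $(k+1)T$. The steps cannot accumulate, because $\zeta=\infty$.
\end{proof}

Let $\Gamma(K,G,T)$ be the event that, for some $t<T$,
\[
f_*(X_t)<f_*(X_0)-G\quad\text{and}\quad\sup_{u\le t}f_*(X_u)<f_*(X_0)+K.
\]
We associate with it the stopping time
\begin{equation}\label{e.sigma}
\sigma=T\wedge\inf\{t:f_*(X_t)-f_*(X_0)\notin(-G,K)\}.
\end{equation}
On $\Gamma(K,G,T)$ we have $f_*(X_\sigma)\le f_*(X_0)-G$. In every case, $f_*(X_\sigma)\le f_*(X_0)+K+J_T$.

\begin{lem}\label{l.lsc}
Let $\tau$ be the lifetime of one particle in $(D,V)$. Let $D_j$ be open and $G_j\subset D_j$, with $|A\setminus G_j|\to0$ for compact $A\subset D$. Suppose that, whenever $G_j\ni z_j\to z\in D$, the law of $(Y,\tau_{D_j},Y_{\tau_{D_j}-})$ under $\Pb^{z_j}$ converges to that of $(Y,\tau,Y_{\tau-})$ under $\Pb^z$. Let $f_j\to f$ locally uniformly and $G_j^N\ni\bz_j\to\bz\in D^N$. Then
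\[
\liminf_j\Pb^{\bz_j}_{D_j}(\Gamma)\ge\Pb^\bz_{(D,V)}(\Gamma,\text{ with }t<\zeta),
\]
where $\Gamma=\Gamma(K,G,T)$ is defined by $f_j$ on the left and by $f$ on the right.
\end{lem}

\begin{proof}
Consider the path up to the first reflection, the time of this reflection, and the new configuration. They are an almost surely continuous function of $N$ independent copies of the triple and of the choice of parent. The survivors lie in $G_j$ with probability tending to $1$. Indeed, the lifetimes of the other particles are independent of the path of a given one, and $Y_t$ has a bounded density for $t$ bounded away from $0$. By induction, the systems converge in law up to the $k$th reflection, for every $k$. If the limiting event occurs, it occurs at a continuity time $t$ preceding some reflection. Its strict inequalities then hold for the approximating paths as well.
\end{proof}

\section{A ratchet}\label{s.ratchet}

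In this section and the next, $d=2$ and points are written $(x,y)$. Let
\[
W(x)=1+2\theta(\cos x-\sin2x),\qquad q=\frac1{N-1},
\]
where $0<\theta<1/8$. We study the system in $(\R^2,\ve W)$.

To a jump $z=(z_1,z_2)$ we assign a number $\bar z$. If $|z|\le1$, then $\bar z=z_1$. Otherwise, $\bar z$ is the conditional mean of $z_1$ given $z_2$ and $z_1\bmod2\pi$, under $\nu$ restricted to $\{|z|>1\}$. The function $\bar z$ is odd and bounded. To see the bound, write $\bar z$ as a ratio of two sums over $z_1+2\pi\Z$. The numerator is a Riemann sum of an odd function of total variation at most $C(1+|z_2|)^{-1-\alpha}$. The denominator is at least $c(1+|z_2|)^{-1-\alpha}$.

Each particle carries a \emph{label} $\xi^i$. It starts at $0$, changes by $\bar z$ at a jump $z$ (summed symmetrically), and is copied from the parent at a rebirth.

\begin{prop}\label{p.ratchet}
There are $\theta,\ve>0$ and $T\ge2$ such that $\E^\bz\min_i\xi^i_T\ge2$ for all $\bz$.
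\end{prop}

\begin{proof}
\emph{Step 1: the generator.} For $n\in\Z$ and small $\omega$, put
\[
\psi_\omega(n)=\int\big(1-\cos(nz_1+\omega\bar z)\big)\,\nu(\mathrm dz).
\]
Then $\psi_\omega(0)=O(\omega^2)$, and
\begin{equation}\label{e.psi}
\psi_\omega(n)=|n|^\alpha+\omega\,\alpha|n|^\alpha/n+O(\omega^2),\qquad n\ne0.
\end{equation}
Indeed, $\int\bar z\sin(nz_1)\,\nu(\mathrm dz)$ equals the iterated integral of $z_1\sin(nz_1)$, taken first in $z_1$. Integration by parts bounds the inner integral by $C|z_2|^{-1-\alpha}/|n|$ for large $|z_2|$. So the iterated integral is the derivative of $\int(1-\cos nz_1)\,\nu(\mathrm dz)=|n|^\alpha$ with respect to real $n\neq0$.

Let $[n_0;n_1,\dots,n_r]$ denote the average, over distinct indices $i_0,\dots,i_r$, of
\[
\exp i\big(\omega\xi^{i_0}+n_0x^{i_0}+\dots+n_rx^{i_r}\big).
\]
We call the entry $n_0$ \emph{marked}, and we delete unmarked zero entries. The generator is $\cL=\cL_0+\ve\cR$. Here $\cL_0$ multiplies the above symbol by $-\psi_\omega(n_0)-\sum_{j\ge1}|n_j|^\alpha$, and $\cR=\sum_k\widehat W(k)\cR_k$. On a symbol with $e$ entries, $\cR_k$ is the sum of the following operations:
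\begin{itemize}
\item add two entries together and append $k$, with coefficient $2q$ for each pair (the sum is marked if one summand was);
\item append $k$, with coefficient $eq(N-e)$;
\item add $k$ to one entry, with coefficient $-1$ for each entry.
\end{itemize}
These describe a rebirth on one of the listed particles, a rebirth on an unlisted one, and the loss term. In particular,
\begin{equation}\label{e.rules}
\begin{aligned}
\cR_k[n]&=[n;k]-[n+k],\qquad \cR_0[n;n']=2q\big([n+n']-[n;n']\big),\\
\cR_k[n;n']&=2q[n+n';k]+2(1-q)[n;n',k]-[n+k;n']-[n;n'+k].
\end{aligned}
\end{equation}

\emph{Step 2: the expansion.} Put $E_n=\psi_\omega(n)-\psi_\omega(0)$. Let $S$ send $[0]$ to zero and divide any other symbol by $E_{n_0}+\sum_{j\ge1}|n_j|^\alpha$. Define $F_0=[0]$ and $\lambda_0=-\psi_\omega(0)$. Recursively, let $\lambda_j$ be the coefficient of $[0]$ in $\cR F_{j-1}$, and let
\[
F_j=S\Big(\cR F_{j-1}-\sum_{i=1}^{j}\lambda_iF_{j-i}\Big).
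\]
Then $F=\sum_{j\le4}\ve^jF_j$ and $\lambda=\sum_{j\le4}\ve^j\lambda_j$ satisfy $\cL F=\lambda F+\ve^5H$. Here $H$ is a finite combination of symbols, whose coefficients are smooth in $\omega$ and polynomial in $\ve$.

At $\omega=0$ we have $F=1$, $\lambda=0$ and $H=0$ as functions. This follows by induction, because $\cR1=0$ and all symbols other than $[0]$ have mean zero on the torus. Let $\Phi=\operatorname{Re}(-i\partial_\omega F)|_{\omega=0}$. Differentiating in $\omega$, we get
\begin{equation}\label{e.Phi}
|\Phi-\xi^1|\le C(1+\operatorname{diam}\xi),\qquad
|\cL\Phi-\operatorname{Im}\lambda'(0)|\le C\ve^5(1+\operatorname{diam}\xi).
\end{equation}
We claim that
\begin{equation}\label{e.v}
\operatorname{Im}\lambda'(0)=v\ve^4,\qquad
v=\alpha2^{-\alpha}\Big(\frac{2^\alpha-1}{2^\alpha+1}\Big)^2\theta^3q^2(1-q)>0.
\end{equation}

\emph{Step 3: proof of \eqref{e.v}.} For $j\ge1$, $\lambda_j$ is a sum over sequences of $j$ frequencies in $\{0,\pm1,\pm2\}$ with sum zero. Each term is $\prod\widehat W(k_i)$ times a real function of $\omega$. This function is unchanged when $\omega$ and all $k_i$ change sign. Hence multisets of frequencies that are symmetric about $0$ contribute even functions of $\omega$. This applies to $\lambda_1=0$, to $\lambda_2$, and to the part of $\lambda_4$ containing $\lambda_2$. The remaining multisets are $\pm\{1,1,-2\}$ and $\pm\{1,1,-2,0\}$.

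Let $(k,l,m)$ run over the orderings of $(1,1,-2)$, and put $a=|k|^\alpha$, $b=|l|^\alpha$, $c=|m|^\alpha$. We write $\equiv$ for equality after summing over the orderings, and a dot for $\alpha^{-1}\partial_\omega|_{\omega=0}$. Thus $\dot E_k=a/k$ and $\dot E_{-m}=-c/m$.

By \eqref{e.rules}, after exchanging $k$ and $l$ in the term $[l;k]$,
\[
S\cR_lS\cR_k[0]\equiv\gamma\,[k;l]-\frac{[0;-m]}{ac}+\frac{[-m]}{E_kE_{-m}}+\frac{2(1-q)}{a(a+b)}[0;k,l],
\]
where
\[
\gamma=\frac{2q}{a(E_k+b)}-\frac1{E_kb}.
\]
Applying $\cR_m$ gives the third-order term $1/(ac)-1/(E_kE_{-m})$. Its derivative is $(1/k-1/m)/(ac)\equiv0$.

At fourth order we insert $\cR_0$. It annihilates $[0]$, so it comes second, third or fourth. Apart from $[n;-n]$ and $[0;n,-n]$, which it sends to $[0]$ with coefficient $2q$, no symbol produces $[0]$ under $\cR_0$. Put $D_n=1/(E_n+|n|^\alpha)$. Up to terms independent of $\omega$, the fourth-order term is $2q(T_1+T_2+T_3+T_4)$, where
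\begin{gather*}
T_1=\gamma w,\qquad w=-\frac1{E_{-m}}+2qD_{-m}-D_{-l}-D_k,\\
T_2=-\frac1{ac}\Big(-\frac1{E_{-m}}+2qD_{-m}-D_m\Big),\quad
T_3=\frac{D_{-m}}{E_kE_{-m}},\quad T_4=\frac1{aE_kE_{-m}}.
\end{gather*}
The terms $T_1,T_2,T_3$ come from $[k;l]$, $[0;-m]$ and $[-m]$, with $\cR_0$ in third or fourth place. The symbol $[0;k,l]$ contributes a constant. The term $T_4$ comes from $\cR_0$ in second place. At $\omega=0$,
\begin{align*}
\gamma&=\frac{2q}{a(a+b)}-\frac1{ab},&
\dot\gamma&=\frac1k\Big(\frac1{ab}-\frac{2q}{(a+b)^2}\Big),\\
w&=\frac{q-1}c-\frac{a+b}{2ab},&
\dot w&=\frac{q-2}{2mc}+\frac1{4ka}-\frac1{4lb}.
\end{align*}
Exchanging $k$ and $l$, we find
\[
\gamma\dot w\equiv\frac{(q-1)(q-2)}{2m\,abc}+\frac{q(b-a)}{2ka^2b(a+b)}.
\]
With $I=1/(ka^2b)$ and $I'=1/(kab^2)$, it follows that
\begin{gather*}
\dot T_1\equiv\frac{q(q-1)}{2k\,abc}\Big(\frac{a-b}{a+b}\Big)^2+\frac{q-1}2I-\frac12I',\\
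\dot T_2\equiv\Big(\frac34-\frac q2\Big)I,\qquad
\dot T_3\equiv\frac34I-\frac12I',\qquad \dot T_4\equiv I'-I.
\end{gather*}
The terms with $I$ and $I'$ cancel. Summing over the three orderings, the fourth-order term has $\omega$-derivative
\[
g=\alpha2^{-\alpha-1}q^2(q-1)\Big(\frac{2^\alpha-1}{2^\alpha+1}\Big)^2.
\]
The opposite multiset gives $-g$. Since $\widehat W(0)=1$ and $\widehat W(1)^2\widehat W(-2)=-i\theta^3$, we get $\lambda'(0)=-2i\theta^3g\,\ve^4$. This is \eqref{e.v}.

\emph{Step 4: conclusion.} Let $Q=\sum_{i<j}(\xi^i-\xi^j)^2$. Resampling at the constant rate $1$ sends $Q$ to $-2qQ$. So, for a small fixed $\theta$, we have $\cL Q\le C-q\ve Q$. Hence $\E\operatorname{diam}\xi_t\le C\ve^{-1/2}$ for all $t$. By \eqref{e.Phi},
\[
\E\min_i\xi^i_t\ge(v\ve^4-C\ve^{9/2})\,t-C\ve^{-1/2}.
\]
Choose $\ve$ small and then $T$ large.
\end{proof}

\section{A perforated strip}\label{s.strip}

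Let $\mathbb S=\{|y|<R\}$ and $f(x,y)=-x$. The goal of this section is the following.

\begin{thm}\label{t.strip}
For some $R$, there is a $2\pi$-periodic set $U\subset\mathbb S$ in which the system satisfies \eqref{e.E} with probability at least $3/4$, from every configuration. It is obtained from $\mathbb S$ by removing finitely many disjoint closed discs per period. The discs meet neither $\partial\mathbb S$ nor the axis $\{y=0\}$.
\end{thm}

We first treat the system in $(\mathbb S,V)$, where $V=\ve W(x)\one_{\{|y|<R-1\}}$, with $\ve,W,T$ as in Proposition~\ref{p.ratchet}. In this system each particle dies at a rate bounded below, uniformly in $R$. Indeed, where $V=0$, it jumps out of $\mathbb S$ at such a rate.

\begin{lem}\label{l.wall}
Fix $K\ge1$. Let $n_K$ be the number of $k<n$ such that, at time $kT$, some particle is within distance $K$ of $\partial\mathbb S$. For large $R$,
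\[
\limsup_{n\to\infty}\ \sup_\bz\ \E^\bz n_K/n\le C/\log R.
\]
\end{lem}

\begin{proof}
We first show that, for the system in $(\R^2,\ve W)$ and $t\ge1$,
\begin{equation}\label{e.lat}
\Pb(\text{some line of descent moves by more than $r$ in $y$ by time }t)\le Ctr^{-\alpha}.
\end{equation}
The genealogy does not depend on the signs of the second coordinates of the jumps. Given all other data, the displacement of a fixed line is therefore a sum with independent signs. Truncating the jumps at $r$ and using Chebyshev's inequality, we see that the line of particle $1$ at time $t+1$ has moved by more than $r$ with probability at most $Ctr^{-\alpha}$. Now stop when the event in \eqref{e.lat} first occurs. With probability at least $c$, the particle responsible becomes the ancestor of all particles within time $1$. By symmetry, the line of particle $1$ then has displacement above $r$ at time $t+1$ with probability at least $1/2$. This proves \eqref{e.lat}.

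Return to the strip. Let $r$ be a power of $2$ with $r_0\le r\le R/2$, where $r_0\ge8K$ is a large constant. Consider the event that the first jump of $Y^1$ longer than $1$ occurs before time $1$, has length in $[r,2r)$, and lands in $\mathbb S$ at distance at least $r/2$ from $\partial\mathbb S$. It has probability at least $cr^{-\alpha}$, and these events are disjoint for different $r$. After such a jump, Lemma~\ref{l.copy} and \eqref{e.lat} apply. With probability at least $c$, all particles stay farther than $K$ from $\partial\mathbb S$ during $[2,cr^\alpha]$.

Summing over $r$, we find that from any configuration the number of steps until the next visit counted by $n_K$, truncated at $R^\alpha$, has mean at least $c\log R$. Wald's inequality finishes the proof.
\end{proof}

\begin{lem}\label{l.soft}
For large $R$, the system in $(\mathbb S,V)$ satisfies \eqref{e.E} with probability at least $3/4$, from every configuration.
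\end{lem}

\begin{proof}
Define the labels as before and let $m_t=\min_i\xi^i_t$. By \eqref{e.exp} and the boundedness of $\bar z$, we have $\E m_T^2\le C$ uniformly in $R$. The same holds in the whole plane. If all particles start farther than $K$ from $\partial\mathbb S$, then by \eqref{e.lat} the two systems agree up to time $T$ with probability tending to $1$ as $K\to\infty$. Fix $K$ such that $\E m_T\ge1$ for all such configurations. Since $m$ is superadditive, Lemma~\ref{l.wall} gives $\E m_{nT}\ge n/2$ for a large fixed $R$ and all large $n$, uniformly in $\bz$.

Now condition on all the data, except that for jumps longer than $1$ we reveal only $z_2$ and $z_1\bmod2\pi$. By periodicity, this determines the genealogy and the labels. The $x$-displacement of a line of descent, minus its label, is a sum of conditionally independent centred variables $z_1-\bar z$. All the jumps involved have $|z_2|\le2R$, and
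\[
\int_{\{|z|>1,\ |z_2|\le2R\}}|z_1-\bar z|^p\,\nu(\mathrm dz)<\infty,
\]
because $p<1+\alpha$. By \cite{vBE}, the difference has $L^p$ norm at most $C(R)n^{1/p}$ at time $nT$. So, for large $n$, the smallest $x$-displacement of the $N$ lines at time $nT$ has mean at least $2$. Together with \eqref{e.mom}, this verifies the assumptions of Lemma~\ref{l.ballistic} with $\sigma=nT$ and $G$ large.
\end{proof}

We fix such an $R$ and replace $V$ by holes. Let $2\pi/\mh\in\N$, and consider the grid $\mh(\Z\times(\Z+\frac12))$. Around each grid point $w$ with $V(w)>0$, place the closed disc $B_w$ of Riesz capacity $\mh^2V(w)$. Its radius $a_w$ is comparable to $\mh^{2/(2-\alpha)}=o(\mh)$. Let $H$ be the union of the discs, $T_H$ its hitting time, and $U_\mh=\mathbb S\setminus H$. Fix $1<\varrho<2/(2-\alpha)$, and let $G_\mh$ be the set of points at distance at least $\mh^\varrho$ from the grid.

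\begin{lem}\label{l.holes}
As $\mh\to0$, the sets $U_\mh$ and $G_\mh\cap U_\mh$ satisfy the assumptions of Lemma~\ref{l.lsc}, with limit $(\mathbb S,V)$. Condition \eqref{e.R} holds on $U_\mh$ with a constant independent of small $\mh$.
\end{lem}

\begin{proof}
Let $g_\lambda$ be the $\lambda$-potential density of $Y$, and let $e_w$ be the equilibrium measure of $B_w$ (zero if there is no disc). Then $g_0*e_w=1$ on $B_w$. Since $g_\lambda/g_0\to1$ at the origin, $g_\lambda*e_w=1+o(1)$ on $B_w$. Let $w(z)$ be a grid point nearest to $z$. For $\lambda>0$, the function $g_\lambda$ is radial, decreasing and integrable. Riemann sums therefore give, for bounded uniformly continuous $v$,
\begin{equation}\label{e.riemann}
\sum_{w\ne w(z)}v(w)\,g_\lambda*e_w(z)\to g_\lambda*(Vv)(z)\qquad\text{uniformly in }z.
\end{equation}
The omitted term tends to $0$ uniformly on $G_\mh$.

Let $\phi$ be bounded, and let $v=g_\lambda*(\phi-Vv)$ be its $\lambda$-resolvent for $Y$ killed at rate $V$. Put $\tilde v=g_\lambda*\phi-\sum_wv(w)\,g_\lambda*e_w$. By \eqref{e.riemann}, $\tilde v-v\to0$ uniformly on $G_\mh$, and $\tilde v\to0$ uniformly on $H$. Since each $e_w$ is carried by $H$,
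\[
\E^z\int_0^{T_H}e^{-\lambda t}\phi(Y_t)\dx t=\tilde v(z)-\E^z\big[e^{-\lambda T_H}\tilde v(Y_{T_H})\big].
\]
Thus the killed resolvents converge uniformly on $G_\mh$. As $g_\lambda*\one_{G_\mh^c}\to0$ uniformly, so do products of resolvents and bounded continuous multipliers. These products are the Laplace transforms of the quantities $\E^z[\prod_i\phi_i(Y_{t_i});\,t_k<T_H]$, which determine the law of $(Y,T_H)$. Hence $(Y,T_H)$ converges in law to $Y$ together with its killing time at rate $V$. That time is almost surely a continuity point of $Y$, while $Y$ leaves $\mathbb S$ by a jump out of $\overline{\mathbb S}$. The first assertion follows.

The function $\sum_wg_\lambda*e_w$ is $\lambda$-excessive and at least $1-o(1)$ on $H$. So \eqref{e.riemann} gives
\begin{equation}\label{e.hit}
\Pb^z(T_H\le t)\le e^{\lambda t}\big(g_0*e_{w(z)}(z)+\sup V/\lambda+o(1)\big).
\end{equation}
Within distance $1/4$ of $\partial\mathbb S$, condition \eqref{e.R} follows from tangent balls. Let $z$ be any other point of $U_\mh$, and write $w=w(z)$ and $a=a_w$. If there is no disc at $w$, or if $|z-w|\ge2a$, then by scaling $g_0*e_w(z)$ is at most a constant smaller than $1$. Then $h(z)\ge c$ by \eqref{e.hit}, and \eqref{e.R} is trivial.

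Finally, suppose that $r=\operatorname{dist}(z,B_w)<a$. Comparison with the exterior of $B_w$ gives $\Pb^z(\tau_{U_\mh}>t)\le C(r/a)^{\alpha/2}t^{-1/2}$. Take the ball of radius $a$ that contains $z$ and touches $B_w$ from outside at the point nearest to $z$. With probability at least $c(r/a)^{\alpha/2}$, the process leaves it within time $1$ by a jump to $\{4a<|\cdot-w|<5a\}$. So $h(z)\ge c(r/a)^{\alpha/2}$.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{t.strip}}]
The system in $U_\mh$ has infinite lifetime by Theorem~\ref{t.pos}. Call a configuration \emph{regular} if it lies in $G_\mh$ and in a disc of radius $2$ centred on the axis. Particle $1$ jumps to $G_\mh\cap\{|y|<1\}$ at a rate bounded below, and every particle jumps out of $\mathbb S$ at a rate bounded below. By \eqref{e.hit}, Lemma~\ref{l.copy} applies with a small $t$ independent of $\mh$. At its end, the particles are in $G_\mh$ except with probability $o(1)$.

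By Lemma~\ref{l.holes}, the bounds \eqref{e.mom} are uniform in $\mh$. So there are $p_0,K_0>0$, independent of small $\mh$, with the following property. From any configuration, with probability at least $p_0$, a regular one is reached by time $2$, while $f_*$ rises by less than $K_0$.

By Lemma~\ref{l.soft}, there are $K_1,C_1$ such that $\Gamma(K_1,G,C_1G)$ has probability at least $3/4$ in $(\mathbb S,V)$, for every $G\ge1$. Fix $G$. By Lemmas~\ref{l.lsc} and~\ref{l.holes} and periodicity, it has probability at least $1/2$ in $U_\mh$ from all regular configurations, once $\mh$ is small. Hence, for $K=K_0+K_1$ and $T_G=2+C_1(G+K_0)$, the event $\Gamma(K,G,T_G)$ has probability at least $p_0/2$ from every configuration if $\mh$ is small. For the stopping time \eqref{e.sigma}, by \eqref{e.mom},
\[
\E^\bz\max\{f_*(X_\sigma)-f_*(\bz),-G\}\le K+CT_G^{1/(1+\alpha)}-p_0G/2.
\]
Choose $G$ so that this is at most $-1$. Then choose $\mh$ and apply Lemma~\ref{l.ballistic}.
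\end{proof}

\section{Finite lifetime}\label{s.neg}

Let $U$ be the set from Theorem~\ref{t.strip}. Choose $\lambda$ with $1/\lambda\in\N$ so small that the closed strip $\{|y|\le\lambda(R+1)\}$ lies in $U$. Choose a smooth $2\pi$-periodic function $u\colon\R^2\to[-1,1]$ such that $U=\{u>0\}$ and $\nabla u\ne0$ on $\{u=0\}$. We also require that $u=1$ for $|y|\le\lambda(R+1)$ and $u=-1$ for $|y|\ge R+1$. Put $u_n=u(\lambda^{-n}\,\cdot)$. At every point, $u_n=1$ or $u_{n+1}=-1$. Therefore
\begin{equation}\label{e.gap}
\parbox{0.85\textwidth}{$u_n-u_{n+1}\ge1/2$ wherever some convex combination of $u_n$ and $u_{n+1}$ lies in $[-1/2,1/2]$.}
\end{equation}

We need a tilted form of Theorem~\ref{t.strip}. Write the points of $\R^d$ as $(x,y,w_1,\dots,w_{d-2})$. The system in $U\times\R^{d-2}$ projects onto the system in $U$. By \eqref{e.mom} and the estimate \eqref{e.mart}, we have $\Delta_t\le C(1+t)$ for all $t$, with probability at least $3/4$. So there are $\kappa_0,K,c>0$ with the following property. Let
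\begin{equation}\label{e.tilt}
s=\text{const}-\sqrt{1-\kappa^2}\,x+\kappa w_1,\qquad 0\le\kappa\le\kappa_0,
\end{equation}
where $\kappa=0$ if $d=2$. From every configuration of diameter at most $2$, with probability at least $1/2$,
\begin{equation}\label{e.tube}
s_*(X_t)\le s_*(X_0)+K-ct\quad\text{and}\quad\Delta_t\le K+t/c\qquad\text{for all }t\ge0.
\end{equation}
By scaling, we may assume the same for $\lambda U\times\R^{d-2}$.

\subsection*{The domain}
Let $L\in2\pi\N$ be large and $s_n=L\lambda^n$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and $\chi'>0$ on $(0,1)$. For $s_n\le s\le s_{n-1}$, put $\chi_n=\chi((s-s_n)/\lambda^n)$ and
\[
F(x,y,s)=u_{n+1}+\chi_n(u_n-u_{n+1})+\frac1L\Big(1-\chi_n+\frac{\log(s/s_n)}{\log(1/\lambda)}\Big).
\]
This function is smooth for $s>0$. On $\{F=0\}$, by \eqref{e.gap},
\[
\partial_sF\ge\frac1{Ls\log(1/\lambda)}\qquad\text{and}\qquad|\nabla_{x,y}F|\le\frac{CL}s.
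\]
Also, $F>0$ for $|y|\le cs/L$, and $F<0$ for $|y|\ge(R+1)s/L$. Hence $\{F>0\}=\{s>\varphi(x,y)\}$ for a Lipschitz function $\varphi\ge0$ that vanishes exactly on the axis.

Let $d\ge3$. Let $\Sigma\subset\R^{d-1}$ be a smooth, compact, connected hypersurface, invariant under rotations in the first two coordinates; for $d=3$ it is a circle. Let $\vartheta$ be the rotation angle and $\kappa=|\nabla\vartheta|$. We take $\Sigma$ so far from the rotation axis that $\kappa<\kappa_0$ on $\Sigma$. Let $s$ be the signed distance to $\Sigma$, and put $x=\vartheta-\sqrt{1-\kappa^2}\,s$ modulo $2\pi$. We regard $s$ and $x$ as functions on $\R^{d-1}\times\R$, and call the last coordinate $y$. For a large $n_0$, define
\begin{equation}\label{e.D}
D=\{0<s<s_{n_0}/\sqrt\lambda,\ F(x,y,s)>0\}.
\end{equation}
On $\Sigma$ we have $|\nabla x|=1$ and $\nabla x\cdot\nabla s=-\sqrt{1-\kappa^2}$. Since $\kappa>0$, the functions $x,y,s$ are part of a smooth coordinate system. In these coordinates $D$ is the epigraph of $\varphi$, cut transversally by a level set of $s$. So $D$ is bounded and Lipschitz. It is connected: from any point we can increase $s$ with $x,y$ fixed, and then move within a small deformation of $\lambda^{n_0}U$ to $\{y=0\}$.

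For $d=2$, put $s=-x$. Choose a smooth domain $J_0\subset\{|y|<R+1\}$ that contains $\{|y|\le\lambda^2(R+1)\}$, equals $U$ for $s\ge1$, and equals $\lambda U$ for $s\le-1$. For $n\ge n_0$, let $D$ coincide with $\lambda^nJ_0-(s_n,0)$ on $\{s\in I_n\}$, where
\[
I_n=(\sqrt\lambda\,s_n,\ s_n/\sqrt\lambda\,].
\]
Let $D$ consist of these pieces, with the line $\{s=s_{n_0}/\sqrt\lambda\}$ removed. They fit together because $L\in2\pi\N$. In every dimension,
\begin{equation}\label{e.thin}
D\subset\{|y|\le Cs/L\}.
\end{equation}

Now dilate $D$ by $\lambda^{-n}$ around a point of the \emph{range} $\{\lambda^{3/4}s_n\le s\le\lambda^{-3/4}s_n\}$, and let $L\to\infty$ and $s_n\to0$. Along subsequences, the dilated sets converge locally in $C^2$ to a \emph{model set}, and the increments of $s$ converge to those of a function \eqref{e.tilt}. The model set is $U\times\R^{d-2}$, or $\lambda U\times\R^{d-2}$, or a \emph{junction}. A junction equals the first set for $s\ge1$ and the second for $s\le-1$. It is $J_0$ for $d=2$, and $\{u_1+\chi(s)(u_0-u_1)>0\}$ for $d\ge3$. By \eqref{e.gap}, the gradient of this last function does not vanish on its zero set. By periodicity and compactness, the dilated sets therefore satisfy \eqref{e.R} in the range, with a constant independent of large $L$ and small $s_n$.

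Put $\gamma=\alpha/2$, and set $s_*(X_t)=0$ for $t\ge\zeta$.

\begin{prop}\label{p.step}
There are $L,n_0,T$ and $c>0$ with the following property. If $n>n_0$ and $s_*(\bz)\in I_n$, then there is a stopping time $\sigma\le T\lambda^{n\alpha}$ such that
\[
\E^\bz s_*(X_\sigma)^\gamma\le s_*(\bz)^\gamma-c\lambda^{n\gamma}.
\]
\end{prop}

\begin{proof}
We measure length in units of $\lambda^n$ and time in units of $\lambda^{n\alpha}$, and use the events $\Gamma$ with $f=s$. The \emph{level} of a configuration is $s_*-L$. In a junction it is $s_*$, and in the two other model sets it is $+\infty$ and $-\infty$, respectively. Put $\eta=\lambda^2(R+1)/3$. A configuration is now called \emph{regular} if it lies in a ball of radius $\eta$ centred on $\{y=0\}$.

\emph{Step 1: model sets.} We claim the following for regular configurations.
\begin{enumerate}[\upshape (a)]
\item There are $K_1,C_1$ such that for each $G\ge1$ there is $\ell(G)$ with $\Pb(\Gamma(K_1,G,C_1G))\ge1/4$ at all levels at least $\ell(G)$.
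\item For each $\ell$ there are $K_1,C_1,p_1>0$ such that $\Pb(\Gamma(K_1,G,C_1G))\ge p_1$ for all $G\ge1$ and at all levels at most $\ell$.
\end{enumerate}
At levels $\pm\infty$, both follow from \eqref{e.tube}. At a high level, on the event \eqref{e.tube}, the system in a junction agrees with that in $U\times\R^{d-2}$ up to time $C_1G$ unless a very long jump occurs. This gives (a).

At a level below $-\ell'$, on the event \eqref{e.tube}, the system agrees forever with that in $\lambda U\times\R^{d-2}$, unless a jump lands in $\{s>-1,\ |y|<R+1\}$. The expected number of such jumps is at most
\[
C\int_0^\infty(\ell'-1-K+ct)^{-1-\alpha}\dx t,
\]
which is below $1/4$ for a large $\ell'$. From a level in $[-\ell',\ell]$, the particles can all jump, within time $1$, into one small ball on $\{y=0\}$ below level $-\ell'$. With probability bounded below they do so without dying and without raising $s_*$ by more than $1$. This gives (b).

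\emph{Step 2: from model sets to $D$.} For fixed $G$ and $\ell$, the bounds (a) and (b) hold in $D$ with halved probabilities, once $L$ is large and $s_{n_0}$ is small. Otherwise we could pass to a model set along a sequence of counterexamples and contradict Lemma~\ref{l.lsc}. That lemma applies because $Y$ leaves a model set by a jump out of its closure, after staying in a compact subset of it.

\emph{Step 3: reaching a regular configuration.} While $s_*$ is in the range, the particle with the largest $s$ jumps to $\{|y|<\eta/2\}$ within a bounded distance, at a rate bounded below. By \eqref{e.thin}, every particle jumps out of $D$ at a rate bounded below. By Lemma~\ref{l.copy}, there is $p_0>0$ such that, with probability at least $2p_0$, by time $2$ either $s_*$ leaves the range or the configuration becomes regular.

Apply Lemma~\ref{l.osc}, with $B$ the part of $D$ in the range. It bounds the rise of any line of descent due to small jumps made in $B$. The number and the lengths of the other jumps are tight. So there is $K_0$, independent of large $L$, such that $s_*$ rises by less than $K_0$ up to time $2$, with probability at least $1-p_0$.

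Let $G\ge1$ and let $L$ be large. Then, with probability at least $p_0$, by time $2$ either $s_*$ has dropped by more than $G$, or we have a regular configuration whose level differs from the initial one by an amount in $[-G,K_0]$. In both cases $s_*$ has risen by less than $K_0$ meanwhile.

\emph{Step 4: the drift.} Suppose that $\Pb^\bz(\Gamma(K,G,T))\ge p'$. Let $\sigma$ be given by \eqref{e.sigma}, and write $s^0=s_*(\bz)$, which is comparable to $L$. Let $Z$ be the length of the jump by which $s_*$ passes $s^0+K$, and $Z=0$ if there is none. By concavity,
\[
s_*(X_\sigma)^\gamma-(s^0)^\gamma\le\gamma(s^0)^{\gamma-1}\big(K-G\one_\Gamma+\phi(Z)\big),
\]
where $\phi(r)=\min\{r,\gamma^{-1}(s^0)^{1-\gamma}r^\gamma\}$. By \eqref{e.thin}, before $\sigma$ the jumps into $D$ with length in $[r,2r]$, $r\ge1$, have intensity at most $C(r^{-1-\alpha}+L^{-1}r^{-\alpha})$. Sum over dyadic $r$. Since $\gamma<\alpha$, we get
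\[
\E\phi(Z)\le C_2T^{1/(1+\alpha)}+o(1)\qquad\text{as }L\to\infty,
\]
with $C_2$ independent of $K,G,T$. So the required inequality holds for large $L$ provided that
\begin{equation}\label{e.need}
p'G\ge K+C_2T^{1/(1+\alpha)}+2.
\end{equation}

Steps 2 and 3, with (a), give the parameters $K=K_0+K_1$, $T=2+C_1(G+K_0)$ and $p'=p_0/8$ whenever the initial level is at least $\ell(G+K_0)+G$. Fix $G=G_0$ such that \eqref{e.need} holds. For all lower initial levels, use (b) with $\ell=\ell(G_0+K_0)+G_0+K_0$. The new constants do not depend on the new $G$, so \eqref{e.need} holds for some $G=G_1$. Finally, choose $L$ and $n_0$ large enough for both cases.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{t.neg}}]
Iterate the stopping times of Proposition~\ref{p.step}, as long as $0<s_*\le\bar s=\sup I_{n_0+1}$. Let $n_k$ be the index used in the $k$th step. Along the steps, $s_*^\gamma$ is a nonnegative supermartingale. So $s_*$ exceeds $\bar s$ at the end of some step with probability at most $(s_*(\bz)/\bar s)^\gamma$. Moreover,
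\[
\E^\bz\sum_k\lambda^{n_k\gamma}\le Cs_*(\bz)^\gamma .
\]
The $k$th step lasts at most $T\lambda^{n_k\alpha}\le T\lambda^{n_k\gamma}$. Hence the total duration $\sigma_\infty$ has mean at most $Cs_*(\bz)^\gamma$.

If the iteration stops because $s_*=0$, then $\zeta\le\sigma_\infty$. If it never stops, then $n_k\to\infty$, and all particles approach $\{s=0\}\subset D^c$ as $t\uparrow\sigma_\infty$. This is impossible after finitely many reflections, since two particles never die together. So again $\zeta\le\sigma_\infty$. We conclude that
\begin{equation}\label{e.fast}
\Pb^\bz(\zeta>t)\le C(1+1/t)\,s_*(\bz)^\gamma,\qquad t>0,\quad s_*(\bz)\le\bar s.
\end{equation}
Choose a ball $B\subset D$ on which $s$ is so small that $\Pb^\bz(\zeta\le1)\ge1/2$ for $\bz\in B^N$. By Lemma~\ref{l.ball}, $\inf_\bz\Pb^\bz(\zeta\le3)>0$. The Markov property now gives the exponential bound.
\end{proof}

\begin{proof}[Proof of {\rm Corollary~\ref{c.neg}}]
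Take a bounded union of dilated copies of the above domains, one for each $N\ge3$, each at a positive distance from the union of the others. Fix $N$ and start the particles in the $N$th copy. The other copies matter only after a jump longer than this distance. Such a jump occurs by time $t$ with probability at most $Ct$. By \eqref{e.fast}, there is a ball from which $\zeta\le1$ with probability at least $1/2$. Apply Lemma~\ref{l.ball} as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vBE} B.~von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}, 36:299--303, 1965.

\bibitem{BB} R.~Ba\~nuelos and K.~Bogdan. Symmetric stable processes in cones. \emph{Potential Anal.}, 21:263--288, 2004.

\bibitem{BBF} M.~Bieniek, K.~Burdzy, and S.~Finch. Non-extinction of a Fleming--Viot particle model. \emph{Probab. Theory Related Fields}, 153:293--332, 2012.

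\bibitem{BBP} M.~Bieniek, K.~Burdzy, and S.~Pal. Extinction of Fleming--Viot-type particle systems with strong drift. \emph{Electron. J. Probab.}, 17(11):1--15, 2012.

\bibitem{Bog} K.~Bogdan. The boundary Harnack principle for the fractional Laplacian. \emph{Studia Math.}, 123:43--80, 1997.

\bibitem{BKK} K.~Bogdan, T.~Kulczycki, and M.~Kwa\'snicki. Estimates and structure of $\alpha$-harmonic functions. \emph{Probab. Theory Related Fields}, 140:345--381, 2008.

\bibitem{BK1} K.~Bogdan and M.~Kunze. The fractional Laplacian with reflections. \emph{Potential Anal.}, 61:317--345, 2024.

\bibitem{BK2} K.~Bogdan and M.~Kunze. Stable processes with reflections, 2024. arXiv:2410.03516.

\bibitem{BHIM} K.~Burdzy, R.~Ho{\l}yst, D.~Ingerman, and P.~March. Configurational transition in a Fleming--Viot-type model and probabilistic interpretation of Laplacian eigenfunctions. \emph{J. Phys. A}, 29:2633--2642, 1996.

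\bibitem{BHM} K.~Burdzy, R.~Ho{\l}yst, and P.~March. A Fleming--Viot particle representation of the Dirichlet Laplacian. \emph{Comm. Math. Phys.}, 214:679--703, 2000.

\bibitem{CKS} Z.-Q. Chen, P.~Kim, and R.~Song. Heat kernel estimates for the Dirichlet fractional Laplacian. \emph{J. Eur. Math. Soc.}, 12:1307--1329, 2010.

\bibitem{CM} D.~Cioranescu and F.~Murat. A strange term coming from nowhere. In \emph{Topics in the mathematical modelling of composite materials}, pages 45--93. Birkh\"auser, Boston, 1997.

\bibitem{Get} R.~K. Getoor. First passage times for symmetric stable processes in space. \emph{Trans. Amer. Math. Soc.}, 101:75--90, 1961.

\bibitem{GK} I.~Grigorescu and M.~Kang. Immortal particle for a catalytic branching process. \emph{Probab. Theory Related Fields}, 153:333--361, 2012.

\bibitem{INW} N.~Ikeda, M.~Nagasawa, and S.~Watanabe. A construction of Markov processes by piecing out. \emph{Proc. Japan Acad.}, 42:370--375, 1966.

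\bibitem{Kwa} M.~Kwa\'snicki. Fleming--Viot couples live forever. \emph{Probab. Theory Related Fields}, 188:1385--1408, 2024.

\bibitem{LL1} Y.~Lin and T.~Lu. Branching explosion of Brownian Fleming--Viot systems, 2026. arXiv:2610.18802.

\bibitem{LL2} Y.~Lin and T.~Lu. Ancestral circulation beyond two Fleming--Viot particles, 2026. arXiv:2610.12589.

\bibitem{Lob} J.-U. L\"obus. A stationary Fleming--Viot type Brownian particle system. \emph{Math. Z.}, 263:541--581, 2009.

\bibitem{RT} J.~Rauch and M.~Taylor. Potential and scattering theory on wildly perturbed domains. \emph{J. Funct. Anal.}, 18:27--59, 1975.

\bibitem{Vil} D.~Villemonais. General approximation method for the distribution of Markov processes conditioned not to be killed. \emph{ESAIM Probab. Stat.}, 18:441--467, 2014.

\end{thebibliography}
\end{document}
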